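\documentclass[11pt]{amsart}
\usepackage{amssymb,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Boundedness of $n$-complements: a short proof]{A short proof of the boundedness of $n$-complements for generalized pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of G.~Chen's theorem on $n$-complements, with Diophantine conditions on $n$, for generalized pairs of Fano type with DCC coefficients. A single gap theorem, deduced directly from the boundedness of Fano varieties, replaces the ACC theorems and the study of accumulation points of thresholds.
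\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

All varieties in this paper are complex and quasi-projective.

Complements go back to Shokurov's work on threefold flips \cite{Sho92}. On varieties of Fano type, their boundedness is due to Birkar \cite{Bir19} for hyperstandard rational coefficients, and to Han, Liu and Shokurov \cite{HLS19} for coefficients in any DCC set. G.~Chen \cite[Theorem 1.1]{Che23} extended the latter result to the generalized pairs of \cite{BZ16}, allowing real coefficients in the nef part as well. Our purpose is to give a simpler proof of his theorem.

The \emph{rational envelope} of a point of $\Rr^s$ is the intersection of all affine subspaces defined over $\Qq$ that pass through it. Complements are recalled in Definition \ref{defn:compl}.

\begin{thm}\label{thm:main}
Fix positive integers $d,p,s$, a real number $\epsilon>0$, a DCC set $\Gamma\subseteq[0,1]$, a norm $\|\cdot\|$ on $\Rr^s$, a point $\bm v_0\in\Rr^s\setminus\Qq^s$ with rational envelope $V$, and a non-zero vector $\bm e$ of $V$. These data determine a positive integer $n$ and a point $\bm v\in V$ with the following properties.

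Let $(X,B+M)$ be a generalized pair with data $X'\to X\to Z$ and $M'=\sum\mu_jM_j'$, where
\begin{itemize}
\item $X$ has dimension $d$ and is of Fano type over $Z$,
\item each $M_j'$ is b-Cartier and nef over $Z$,
\item the coefficients of $B$ and the $\mu_j$ lie in $\Gamma$, and
\item $(X/Z,B+M)$ is $\Rr$-complementary.
\end{itemize}
Then:
\begin{enumerate}
\item for every $z\in Z$, $(X/Z\ni z,B+M)$ has an $n$-complement $(X/Z\ni z,B^++M^+)$, with nef part $\sum\mu_j^+M_j'$; if the closure $\bar\Gamma$ satisfies
\begin{equation}\label{eq:span}
\Span_{\Qq_{\ge0}}(\bar\Gamma\setminus\Qq)\cap(\Qq\setminus\{0\})=\emptyset,
\end{equation}
then it can be chosen with $B^+\ge B$ and $\mu_j^+\ge\mu_j$ for all $j$;
\item $p\mid n$;
\item $n\bm v\in\Zz^s$;
\item $\|\bm v_0-\bm v\|<\epsilon/n$;
\item $\bigl\|\frac{\bm v_0-\bm v}{\|\bm v_0-\bm v\|}-\frac{\bm e}{\|\bm e\|}\bigr\|<\epsilon$.
\end{enumerate}
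\end{thm}

As in \cite{Sho20}, a vector of the affine space $V$ is a difference of two of its points. This is how the condition ``$\bm e\in V$'' of \cite{Che23} must be read when $0\notin V$, since (5) cannot hold for small $\epsilon$ unless $\bm e$ is parallel to $V$.

The main difficulty is to pass from $\Gamma$ to finitely many rational coefficients, uniformly in $X$. In \cite{Che23}, following \cite{HLS19}, this takes two stages. First, the ACC for generalized lc thresholds and the global ACC \cite{BZ16} reduce $\Gamma$ to a finite set. Then the irrational coefficients are perturbed by means of a theorem on accumulation points of thresholds, which is proved by a double induction modelled on \cite{HMX14,Nak16}. Each stage is carried out once for log canonicity and once for $\Rr$-complements. Chen, Gongyo and Nakamura \cite{CGN21} obtain overlapping results, also by reducing to a finite set and then perturbing. Larger sets of boundary coefficients are treated in \cite{Sho20,CHHX25,Che26}. Those results rest on a much longer theory, fix the Cartier index of the nef part, and give a finite set of indices $n$.

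We replace both stages by one statement, which involves no chain condition. For $A\subseteq[0,1]$, let $\sum A$ be the set of finite sums of elements of $A$, with repetitions and the empty sum allowed.

\begin{defn}
A \emph{gap function} is a non-increasing function $\delta\colon\Zz_{\ge0}\to(0,1]$. A set $A\subseteq[0,1]$ is \emph{$(\delta,N)$-separated} if $\sum A$ does not meet the open interval $(q,q+\delta(q))$ for $q=0,1,\dots,N$.
\end{defn}

\begin{thm}[Gap theorem]\label{thm:gap}
For every $d$ and every gap function $\delta$ there is an integer $N=N(d,\delta)\ge2$ with the following property.

Let $X$ be of Fano type over $Z$ with $\dim X\le d$, let $z\in Z$, let $B\ge0$, and let $M'=\sum\mu_jM'_j$ with each $M_j'$ b-Cartier and nef over $Z$. Suppose that
\begin{itemize}
\item the coefficients of $B$ and the $\mu_j$ form a $(\delta,N)$-separated set, and
\item $(X/Z\ni z,(1-\frac1N)(B+M))$ is $\Rr$-complementary.
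\end{itemize}
Then $(X/Z\ni z,B+M)$ is $\Rr$-complementary.
\end{thm}

Separatedness is unaffected by adding the coefficient $1$, and this makes the proof of Theorem \ref{thm:gap} short. It also involves only finitely many integers $q$. So, with a little room in $\delta$, it survives when finitely many coefficients move slightly in their rational envelope. The reduction to a finite set and the uniform rational polytope therefore come out together (Corollary \ref{cor:polytope}). Theorem \ref{thm:gap} also shortens the construction of relative complements, which takes a single lifting from a projective divisor.

Besides the minimal model program, adjunction and vanishing, we quote three geometric results. Two are theorems of Birkar on which \cite{Che23} also rests: the boundedness of $\epsilon$-lc Fano varieties, and the boundedness of complements in the projective case with rational coefficients. The third is the classical bound for the sum of the coefficients of a boundary in Picard number one. We invoke no ACC theorem and no result of \cite{Che23}, \cite{HLS19} or \cite{Nak16}.

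Several techniques below are borrowed. Deducing statements on thresholds from the boundedness of Fano varieties, by extracting divisors of small log discrepancy, is the method of M\textsuperscript{c}Kernan and Prokhorov \cite[\S8]{MP04}; see also \cite{BS10}. Raising coefficients to $1$ and running an anti-canonical MMP appears in \cite{PS09,Bir19}. He and Shokurov \cite{HS26} use the gaps of sums of coefficients above integers to compute gaps of thresholds on surfaces. Section \ref{sec:relative} uses the lifting method of \cite{PS01} and \cite[\S8]{Bir19}, and the averaging of complements in Section \ref{sec:existence} is that of \cite{HLS19,Che23}. Our contribution is the uniform statement of Theorem \ref{thm:gap}, its direct proof, and its use in place of the machinery described above.

\medskip

\textit{Structure of the paper.} Section \ref{sec:prelim} fixes notation and states the quoted results. Section \ref{sec:polytope} proves Theorem \ref{thm:gap} and derives the rational polytopes. Section \ref{sec:relative} treats rational coefficients over a base, and Section \ref{sec:existence} completes the proof of Theorem \ref{thm:main}.

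\section{Preliminaries}\label{sec:prelim}

\subsection{Arithmetic of sets}

For $A\subseteq[0,1]$ put
$$A^\sharp:=\Bigl\{1-\frac{1-\sigma}{m}\Bigm| m\in\Zz_{>0},\ \sigma\in\textstyle\sum A,\ \sigma\le1\Bigr\}\supseteq A.$$

\begin{lem}\label{lem:sets}
Let $\delta$ be a gap function.
\begin{enumerate}
\item If $A$ is $(\delta,N)$-separated, then so is $A\cup\{1\}$.
\item There is a gap function $\delta'$ with the following property. For every $N'$ there is an $N$ such that $A^\sharp$ is $(\delta',N')$-separated whenever $A$ is $(\delta,N)$-separated.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $\sigma+j\in(q,q+\delta(q))$ with $\sigma\in\sum A$, $j\in\Zz_{\ge0}$ and $q\le N$. Then $j\le q$ and $0<\sigma-(q-j)<\delta(q)\le\delta(q-j)$, which is excluded.

(2) Fix $q$. We claim that there is a positive integer $k=k(q)$ such that $\sum A^\sharp$ misses $(q,q+\frac1k)$ for every $(\delta,k)$-separated $A$. Any larger $k$ then works too, so we may take $k(q)$ increasing in $q$, and put $\delta'(q)=1/k(q)$ and $N=k(N')$.

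If the claim fails, then for each $k$ there are a $(\delta,k)$-separated set $A_k$ and a number $x_k\in(q,q+\frac1k)$ in $\sum A_k^\sharp$. Collecting the summands with $m=1$, write
$$x_k=\sigma_{k,0}+\sum_{i=1}^{l_k}\Bigl(1-\frac{1-\sigma_{k,i}}{m_{k,i}}\Bigr),$$
where all $\sigma_{k,i}$ lie in $\sum A_k$, and $\sigma_{k,i}\le1$, $m_{k,i}\ge2$ for $i\ge1$. Each bracket is at least $\frac12$, so $l_k\le2q+2$. Along a subsequence, $l_k$ is constant and each $m_{k,i}$ is constant or tends to infinity. Replace the brackets of the second kind by $1$. This gives numbers $y_k\ge x_k>q$ with $y_k\to q$. If $m$ is the product of the constant $m_{k,i}$, then $my_k\in\sum(A_k\cup\{1\})$. For large $k$ we have $mq\le k$ and $my_k\in(mq,mq+\delta(mq))$, contrary to (1).
\end{proof}

\subsection{Generalized pairs}

We treat the boundary and the nef part alike. Let $X\to Z$ be a projective morphism with $X$ normal. A \emph{prime term} is a prime divisor on $X$. A \emph{nef term} is a b-divisor represented on some resolution of $X$ by a Cartier divisor that is nef over $Z$. A \emph{g-divisor} is a finite formal sum $D=\sum b_iD_i$ of terms, with real coefficients $b_i\ge0$ and distinct prime terms. Thus $B+\sum\mu_jM_j'$ in Theorem \ref{thm:main} is a g-divisor with coefficients in $\Gamma$.

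Sums and inequalities of g-divisors are taken term by term. In an expression such as $K_X+D$, a nef term stands for its trace on $X$, which is an integral Weil divisor. For a birational map $X\dashrightarrow Y$ over $Z$, the g-divisor $D_Y$ consists of the strict transforms of the prime terms that are not contracted, and of the same nef terms, with unchanged coefficients.

If $K_X+D$ is $\Rr$-Cartier, then $(X,D)$ is a generalized pair. Log resolutions $f\colon W\to X$ are always chosen so that the nef terms are represented on $W$. Write
$$K_W+B_W+M_W=f^*(K_X+D),$$
where $M_W$ is the nef part. The log discrepancy $a(E,X,D)$ of a divisor $E$ over $X$ is its log discrepancy with respect to $(W,B_W)$. We omit the word ``generalized'' from lc and klt. We call $(X,D)$ \emph{plt along $S$} if $S$ is a prime term with coefficient $1$ and $a(E,X,D)>0$ for all $E\ne S$. Log discrepancies are affine functions of the $b_i$. If $X$ is $\Qq$-factorial, they are non-increasing in each $b_i$, by the negativity lemma. Restriction to a general fibre of a contraction over $Z$ preserves the lc and klt properties and creates no new coefficients.

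We recall adjunction \cite[3.1 and the proof of Lemma 3.3]{Bir19}. Let $X$ be $\Qq$-factorial and $(X,S)$ plt with $S$ prime, so that $S$ is normal. Let $D=\sum b_iD_i$ be a g-divisor that does not involve $S$. On a log resolution write $K_W+T+B+M=f^*(K_X+S+D)$, where $T$ is the strict transform of $S$ and $M$ is the nef part. The g-divisor $\Diff(D)$ on $S$ consists of $(f|_T)_*(B|_T)$ and of the restrictions to $T$ of the nef terms, with their old coefficients. We have
\begin{gather*}
K_S+\Diff(D)\sim_\Rr(K_X+S+D)|_S,\\
K_T+B|_T+M|_T=(f|_T)^*(K_S+\Diff(D)).
\end{gather*}
So $(S,\Diff(D))$ is lc if $(X,S+D)$ is lc, and klt if $(X,S+D)$ is plt along $S$. The coefficient of a prime divisor $P\subset S$ in $\Diff(D)$ is
\begin{equation}\label{eq:diff}
1-\frac1m+\frac1m\sum n_ib_i,
\end{equation}
with $m\in\Zz_{>0}$ and $n_i\in\Zz_{\ge0}$ independent of the $b_i$. Indeed, $\Diff(0)$ has coefficient $1-\frac1m$, where $m$ times any Weil divisor of $X$ is Cartier at the generic point of $P$ \cite[Proposition 3.9]{Sho92}; and $n_i\ge0$ for nef terms by the negativity lemma.

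\subsection{Fano type varieties and the MMP}

Given a contraction $X\to Z$, we say that $X$ is \emph{of Fano type} over $Z$ if there is a boundary $\Delta$ with $(X,\Delta)$ klt and $-(K_X+\Delta)$ ample over $Z$. We use the following standard facts; see \cite{BCHM10}, \cite[\S2]{PS09} and \cite[2.13]{Bir19}.

\begin{itemize}
\item[(F1)] Let $X$ be of Fano type over $Z$. Then $\Rr$-Cartier divisors that are nef over $Z$ are semi-ample over $Z$, and $X$ has a small $\Qq$-factorialization, again of Fano type. If $X$ is $\Qq$-factorial, then every $\Rr$-divisor has an MMP over $Z$, through $\Qq$-factorial varieties of Fano type, that ends with a nef model or a Mori fibre space.
\item[(F2)] If $X$ is $\Qq$-factorial and klt, and $E$ is exceptional over $X$ with $a(E,X,0)\le1$, then there is a projective birational morphism $Y\to X$, with $Y$ $\Qq$-factorial, whose only exceptional divisor is $E$.
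\item[(F3)] If $X\to Z$ is a contraction, $(X,D)$ is a klt generalized pair, and $-(K_X+D)$ is nef and big over $Z$, then $X$ is of Fano type over $Z$.
\item[(F4)] An lc generalized pair $(X,D)$ has a dlt modification (see also \cite[Proposition 3.10]{HL22}). This is a projective birational morphism $W\to X$, with $W$ $\Qq$-factorial, whose exceptional divisors have log discrepancy $0$. The boundary part $B_W$ of the crepant pullback gives a dlt pair $(W,B_W)$, and $\lf B_W\rf\ne0$ unless $(X,D)$ is klt.
\end{itemize}

\begin{thm}[{\cite[Theorem 1.1]{Bir21}}]\label{thm:BAB}
For fixed $d$ and $\epsilon>0$, the $\epsilon$-lc Fano varieties $X$ of dimension $d$ are bounded. In particular, there is an integer $Q(d,\epsilon)$ such that each of them has a very ample divisor $H$ with $-K_X\cdot H^{d-1}\le Q(d,\epsilon)$.
\end{thm}

\begin{thm}[{\cite[Chapter 18]{Kol92}, \cite[Corollary 1.3]{BMSZ18}}]\label{thm:count}
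Let $X$ be a $\Qq$-factorial projective variety of dimension $d$ and Picard number one. If $B$ is a boundary with $(X,B)$ lc and $-(K_X+B)$ nef, then the coefficients of $B$ add up to at most $d+1$.
\end{thm}

We also need plt blow-ups. The construction is well known; compare \cite[\S8]{Bir19} and \cite[\S4]{Che23}.

\begin{lem}\label{lem:plt}
Let $X$ be $\Qq$-factorial and klt, and let $(X,\Theta)$ be a generalized pair that is lc but not klt. Then there are a projective birational morphism $\phi\colon Y\to X$, with $Y$ $\Qq$-factorial, and a prime divisor $S\subset Y$ such that $a(S,X,\Theta)=0$, the pair $(Y,S)$ is plt, and
\begin{itemize}
\item either $\phi$ is the identity,
\item or $S$ is the only $\phi$-exceptional divisor and $-(K_Y+S)$ is $\phi$-ample.
\end{itemize}
\end{lem}

\begin{proof}
Take $W\to X$ as in (F4), with reduced exceptional divisor $E=\sum E_i$. If $E=0$, then $W=X$ because $X$ is $\Qq$-factorial, and any component $S$ of $\lf B_W\rf$ will do.

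Suppose $E\ne0$. Applying (F3) to the crepant pullback of $(1-\eta)\Theta$, with $\eta>0$ small, shows that $W$ is of Fano type over $X$. Run an MMP over $X$ on
$$K_W+E\equiv_X\sum a(E_i,X,0)E_i.$$
All coefficients on the right are positive. By the negativity lemma every $E_i$ is contracted, so the MMP ends with $X$. Its last step $Y\to X$ is a divisorial contraction of some $S=E_i$, and $-(K_Y+S)$ is ample over $X$. As $(W,E)$ is dlt, $(Y,S)$ is dlt, hence plt.
\end{proof}

\subsection{Complements}

The following are the definitions of \cite{Che23} in our notation, except that we do not require $K_X+D$ itself to be $\Rr$-Cartier.

\begin{defn}\label{defn:compl}
Let $D=\sum b_iD_i$ and $D^+=\sum b_i^+D_i$ be g-divisors, where zero coefficients are allowed, and let $z\in Z$. Assume that $(X,D^+)$ is an lc generalized pair over a neighbourhood of $z$.
\begin{enumerate}
\item $D^+$ is an \emph{$\Rr$-complement} of $(X/Z\ni z,D)$ if $D^+\ge D$ and $K_X+D^+\equiv0$ over a neighbourhood of $z$.
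\item $D^+$ is an \emph{$n$-complement} of $(X/Z\ni z,D)$ if, over a neighbourhood of $z$, we have $n(K_X+D^+)\sim0$, the nef part of $nD^+$ is b-Cartier, and
$$nb_i^+\ge n\lf b_i\rf+\lf(n+1)\{b_i\}\rf\quad\text{for all }i.$$
\end{enumerate}
We call $(X/Z\ni z,D)$ \emph{$\Rr$-complementary} if it has an $\Rr$-complement. We omit $z$ when this holds for all $z$, and we omit $Z$ when it is a point.
\end{defn}

Being $\Rr$-complementary passes to smaller g-divisors. If $X$ is $\Qq$-factorial, it implies that $(X,D)$ is lc over a neighbourhood of $z$. If $Z$ is a point, $d=\dim X\ge1$ and $H$ is very ample, then $D_i\cdot H^{d-1}\in\Zz_{\ge0}$ for every term $D_i$. Hence
\begin{equation}\label{eq:degree}
(X,D)\text{ is $\Rr$-complementary}\ \Longrightarrow\ (K_X+D)\cdot H^{d-1}\le0.
\end{equation}

Let $X$ be of Fano type over $Z$. By (F1), an $\Rr$-complement satisfies $K_X+D^+\sim_\Rr0$ after $Z$ is shrunk. Pushing such a pair forward by a birational contraction over $Z$ does not change its log discrepancies. Thus $\Rr$-complements push forward, and so does a relation $n(K_X+D^+)\sim0$. They also pull back under small morphisms. So we may always pass to a small $\Qq$-factorialization.

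\begin{lem}[{cf.\ \cite[6.1]{Bir19}}]\label{lem:pullback}
Let $X$ be $\Qq$-factorial and of Fano type over an affine variety $Z$, and let $D$ be a g-divisor.
\begin{enumerate}
\item If $(X,D)$ is lc and $-(K_X+D)$ is nef over $Z$, then there is an $\Rr$-divisor $G\ge0$ with $(X,D+G)$ lc and $K_X+D+G\sim_\Rr0$.
\item Let $X\dashrightarrow Y$ be an MMP on $-(K_X+D)$ over $Z$. If such a divisor $G'$ exists for $(Y,D_Y)$, then such a divisor $G$ exists for $(X,D)$. If moreover $n(K_Y+D_Y+G')\sim0$, then $n(K_X+D+G)\sim0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from semi-ampleness and Bertini's theorem. For (2), take a common resolution $\alpha\colon W\to X$, $\beta\colon W\to Y$. Then
\begin{equation}\label{eq:negative}
\beta^*(K_Y+D_Y)=\alpha^*(K_X+D)+E,
\end{equation}
where $E\ge0$ is $\beta$-exceptional and contains every divisor contracted by the MMP. Put $G=\alpha_*(E+\beta^*G')$. Then $K_X+D+G=\alpha_*\beta^*(K_Y+D_Y+G')$. This gives the asserted linear equivalences, and the two pairs have the same log discrepancies.
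\end{proof}

\begin{thm}[{\cite[Theorem 1.10]{Bir19}}]\label{thm:Birkar}
Let $d,r$ be positive integers and $A_r=\frac1r\Zz\cap[0,1]$. There is a positive multiple $n$ of $r$, depending only on $d$ and $r$, with the following property. Let $(X,D)$ be a projective lc generalized pair of dimension at most $d$, with $X$ of Fano type and $-(K_X+D)$ nef. Suppose that the prime terms have coefficients in the hyperstandard set $A_r^\sharp$ and the nef terms have coefficients in $A_r$. Then there is an $\Rr$-divisor $G\ge0$ with $(X,D+G)$ lc and $n(K_X+D+G)\sim0$.
\end{thm}

\section{Uniform rational polytopes}\label{sec:polytope}

\subsection{Proof of the gap theorem}

We use induction on $d$, the case $d=0$ being trivial. Call a g-divisor $(\delta,N)$-separated if its set of coefficients is so. In Theorem \ref{thm:gap} and in the next proposition, increasing $N$ strengthens the hypotheses, so $N$ may always be increased.

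\begin{prop}\label{prop:local}
Assume Theorem \ref{thm:gap} in dimension at most $d-1$, and let $\delta$ be a gap function. Then there is an $N\ge2$ with the following property. If $X$ is $\Qq$-factorial and klt of dimension $d$, $D$ is $(\delta,N)$-separated, and $(X,(1-\frac1N)D)$ is lc, then $(X,D)$ is lc.
\end{prop}

\begin{proof}
Take $\delta'$ from Lemma \ref{lem:sets}(2), put $N'=N(d-1,\delta')$, and take the corresponding $N$ from that lemma. Increase it so that $N\ge N'$ and $\frac1{N-1}<\delta(1)$. Let $A$ be the set of coefficients of $D$.

Suppose that $(X,D)$ is not lc. Then $(X,tD)$ is lc but not klt for some $t\in[1-\frac1N,1)$. Apply Lemma \ref{lem:plt} to $tD$. Since $tD$ has coefficients less than $1$, the divisor $S$ is exceptional, and
$$K_Y+S+tD_Y=\phi^*(K_X+tD).$$
Let $F$ be a general fibre of the Stein factorization of $S\to\phi(S)$. Then $1\le\dim F\le d-1$. Put $C(u)=\Diff(uD_Y)|_F$, which is affine in $u$ by \eqref{eq:diff}. The pair $(F,C(0))$ is klt and $-(K_F+C(0))$ is ample, so $F$ is of Fano type. The pair $(F,C(t))$ is lc and $K_F+C(t)\equiv0$. As $0<t<1$, it follows that $K_F+C(1)$ is ample.

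A prime term of $C(u)$ has coefficient $1-\frac{1-u\sigma}{m}$ with $\sigma\in\sum A$. Taking $u=t$ gives $\sigma\le\frac1t<1+\delta(1)$, so $\sigma\le1$ by separatedness. Thus $C(1)$ has coefficients in $A^\sharp$, and it is $(\delta',N')$-separated. Moreover
$$C(t)=tC(1)+(1-t)C(0)\ge(1-\tfrac1{N'})C(1).$$
By Theorem \ref{thm:gap} in lower dimension, $(F,C(1))$ is $\Rr$-complementary. This contradicts \eqref{eq:degree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
We define integers $N_{2d+3}\le\dots\le N_1\le N_0$. Let $N_{2d+3}\ge N(d-1,\delta)$ satisfy Proposition \ref{prop:local}. Given $N_{k+1}$, put $Q_k=Q(d,1/N_{k+1})$ and choose
$$N_k\ge\max\{N_{k+1},Q_k\}\quad\text{with}\quad\frac{Q_k}{N_k-1}<\delta(Q_k).$$
We prove the following by descending induction on $k$. The case $k=0$ gives the theorem.
\begin{itemize}
\item[$(*_k)$] The theorem holds in dimension $d$, with $N=N_k$, if $D=B+M$ has at least $k$ prime terms with coefficient $1$.
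\end{itemize}
Suppose that $(X/Z\ni z,D)$ violates $(*_k)$, and put $t=1-1/N_k$. We may assume that $X$ is $\Qq$-factorial, that $Z$ is affine, and that $tD$ has an $\Rr$-complement defined over all of $Z$.

\medskip
\noindent\emph{Step 1. Reduction to Picard number one.}
Run an MMP on $-(K_X+D)$ over $Z$, ending with $Y$. Then $(Y/Z,tD_Y)$ is $\Rr$-complementary, hence lc. By Proposition \ref{prop:local}, $(Y,D_Y)$ is lc. No prime term with coefficient $1$ is contracted, since by \eqref{eq:negative} it would have negative log discrepancy for $(Y,D_Y)$.

If $-(K_Y+D_Y)$ were nef over $Z$, then $(X/Z,D)$ would be $\Rr$-complementary by Lemma \ref{lem:pullback}. So there is a Mori fibre space $Y\to Z'$ over $Z$ with $K_Y+D_Y$ ample over $Z'$. Its general fibre $F$ is of Fano type, and $(F,tD_Y|_F)$ is $\Rr$-complementary. If $\dim F<d$, then $(F,D_Y|_F)$ is $\Rr$-complementary by induction on $d$, against \eqref{eq:degree}.

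Hence $Z'$ and $Z$ are points, $Y$ is a $\Qq$-factorial klt Fano variety of Picard number one, and $K_Y+D_Y$ is ample. By \eqref{eq:degree}, Theorem \ref{thm:count} applies to the boundary part of $tD_Y$. It gives $k/2\le tk\le d+1$. This proves $(*_{2d+3})$. We may now assume that $k\le2d+2$ and that $(*_{k+1})$ holds.

\medskip
\noindent\emph{Step 2. $Y$ is $1/N_{k+1}$-lc.}
Otherwise some exceptional divisor $E$ has $a(E,Y,0)<1/N_{k+1}$. Extract it by $Y'\to Y$ as in (F2). Applying (F3) to the crepant pullback of $K_Y$ shows that $Y'$ is of Fano type. In the crepant pullback of an $\Rr$-complement of $tD_Y$, the coefficient of $E$ is at least $1-a(E,Y,0)$. So this pullback is an $\Rr$-complement of
$$\Bigl(1-\frac1{N_{k+1}}\Bigr)(D_{Y'}+E).$$
The g-divisor $D_{Y'}+E$ has at least $k+1$ prime terms with coefficient $1$, and it is $(\delta,N_{k+1})$-separated by Lemma \ref{lem:sets}(1). By $(*_{k+1})$, the pair $(Y',D_{Y'}+E)$ is $\Rr$-complementary. Then so is $(Y,D_Y)$, against \eqref{eq:degree}.

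\medskip
\noindent\emph{Step 3. Degrees.}
By Theorem \ref{thm:BAB}, there is a very ample $H$ on $Y$ such that the positive integer $q=-K_Y\cdot H^{d-1}$ is at most $Q_k$. The number $\sigma=D_Y\cdot H^{d-1}$ is a sum of coefficients of $D$. Since $K_Y+D_Y$ is ample, $\sigma>q$. By \eqref{eq:degree}, $t\sigma\le q$. Therefore
$$q<\sigma\le q+\frac{q}{N_k-1}<q+\delta(q),\qquad q\le N_k.$$
This contradicts the separatedness of $D$.
\end{proof}

\subsection{From a DCC set to a rational polytope}

\begin{cor}\label{cor:polytope}
Let $d$ be a positive integer and $\Gamma\subseteq[0,1]$ a closed DCC set containing $1$. Then there are
\begin{itemize}
\item a point $\bm\lambda=(\lambda_1,\dots,\lambda_m)$ with all $\lambda_j\in\Gamma\setminus\{0\}$,
\item a map $j\colon\Gamma\setminus\{0\}\to\{1,\dots,m\}$ with $b\le\lambda_{j(b)}$ for all $b$, and
\item an open neighbourhood $U\subseteq(0,1]^m$ of $\bm\lambda$ in its rational envelope,
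\end{itemize}
with the following property. Let $X$ be of Fano type over $Z$ and of dimension $d$, and let $D=\sum b_iD_i$ with $b_i\in\Gamma\setminus\{0\}$. If $(X/Z\ni z,D)$ is $\Rr$-complementary, then so is $(X/Z\ni z,D(\bm w))$ for every $\bm w\in U$, where
$$D(\bm w):=\sum w_{j(b_i)}D_i.$$
\end{cor}

\begin{proof}
Let $\gamma$ be the least positive element of $\Gamma$. A bounded sum of positive elements of $\Gamma$ has boundedly many summands, so $\sum\Gamma$ satisfies the DCC. Hence there is a gap function $\delta$ such that $\sum\Gamma$ misses $(q,q+2\delta(q))$ for all $q\in\Zz_{\ge0}$. Put $N=N(d,\delta)$.

Cover $\Gamma\cap[\gamma,1]$ by finitely many intervals $[x_j,y_j]\subseteq[\gamma,1]$ that meet $\Gamma$ and satisfy $(1-\frac1N)y_j<x_j$. Let $\lambda_j=\max(\Gamma\cap[x_j,y_j])$, and let $j(b)$ be the index of an interval containing $b$. Consider points $\bm w$ near $\bm\lambda$ in its rational envelope. If $\lambda_j=1$ then $w_j=1$. So for $\bm w$ close enough to $\bm\lambda$ we have
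$$\lambda_j/2<w_j\le1\quad\text{and}\quad(1-\tfrac1N)w_j<x_j\quad\text{for all }j.$$
In particular $(1-\frac1N)D(\bm w)\le D$. By Theorem \ref{thm:gap}, it remains to make $\{w_1,\dots,w_m\}$ a $(\delta,N)$-separated set.

Let $\bm u\in\Zz^m_{\ge0}$ and $q\in\{0,\dots,N\}$. If $\bm u\cdot\bm\lambda\ge2N+2$, then $\bm u\cdot\bm w>N+1\ge q+\delta(q)$. This leaves finitely many pairs $(\bm u,q)$. If $\bm u\cdot\bm\lambda=q$, then this rational equation holds on the envelope, so $\bm u\cdot\bm w=q$. Otherwise $\bm u\cdot\bm\lambda\notin[q,q+\delta(q)]$, and the same is true of $\bm u\cdot\bm w$ for $\bm w$ near $\bm\lambda$.
\end{proof}

\section{Boundedness of relative complements}\label{sec:relative}

The next theorem is known; see \cite{FM20} and \cite[\S4]{Che23}. We deduce it from the projective case, using Theorem \ref{thm:gap} to find the divisor from which to lift. Vanishing is used in the following form \cite[Theorem 1-2-5]{KMM87}. Let $W$ be smooth and projective over an affine variety $Z$, and let $\Xi$ be an $\Rr$-divisor with simple normal crossing support. If $R$ is an integral divisor and $R-K_W-\{\Xi\}$ is nef and big over $Z$, then $H^1(W,R)=0$.

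\begin{thm}\label{thm:relative}
Let $d,r$ be positive integers, and let $n$ be as in Theorem \ref{thm:Birkar}. Let $X$ be of Fano type over $Z$ and of dimension $d$, and let $z\in Z$ be a closed point. Suppose that $D$ has coefficients in $A_r$ and that $(X/Z\ni z,D)$ is $\Rr$-complementary. Then there is an $\Rr$-divisor $G\ge0$ such that, over a neighbourhood of $z$, the pair $(X,D+G)$ is lc and $n(K_X+D+G)\sim0$.
\end{thm}

\begin{proof}
We may assume that $X$ is $\Qq$-factorial, and we replace $Z$ by smaller affine neighbourhoods of $z$ as needed. For an $\Rr$-complementary pair, an MMP on $-(K_X+D)$ cannot end with a Mori fibre space, by \eqref{eq:degree} on a general fibre. So it ends with an lc pair whose anti-log canonical divisor is nef over $Z$. If $Z$ is a point, we conclude by Theorem \ref{thm:Birkar} and Lemma \ref{lem:pullback}(2). Assume from now on that $\dim Z>0$, and write $\pi\colon X\to Z$.

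\medskip
\noindent\emph{Step 1. We reduce to the following situation: $(X,D)$ is lc, $-(K_X+D)$ is nef over $Z$, a prime term $S\subseteq\pi^{-1}(z)$ has coefficient $1$ in $D$, and there is a g-divisor $\Sigma$ with $(X,\Sigma)$ plt along $S$ and $-(K_X+\Sigma)$ ample over $Z$.}

Let $N=N(d,\delta)$ for the constant function $\delta=\frac1r$. The set $A_r$ is $(\delta,N)$-separated. Let $D^+$ be an $\Rr$-complement of $D$, and let $(X,\Delta)$ be klt with $-(K_X+\Delta)$ ample over $Z$. Then $\Theta_0=(1-\frac1N)D^++\frac1N\Delta$ is klt and $-(K_X+\Theta_0)$ is ample over $Z$.

Let $H_1,\dots,H_l$ be the divisors on $X$ of general linear combinations of generators of the maximal ideal of $z$. They all contain $\pi^{-1}(z)$. So for large $l$, the lc threshold $c$ of $\sum H_i$ with respect to $(X,\Theta_0)$ is less than $1$. Then $\Theta=\Theta_0+c\sum H_i$ is lc and not klt, and by Bertini's theorem it is klt outside $\pi^{-1}(z)$. Lemma \ref{lem:plt} gives $\phi\colon Y\to X$ and a divisor $S$, which must map to $z$.

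Define $\hat\Theta$ and $\hat D$ from $\Theta_Y$ and $D_Y$ by setting the coefficient of $S$ equal to $1$. Then $K_Y+\hat\Theta=\phi^*(K_X+\Theta)$. For small $\eta>0$, the g-divisor $\Sigma=(1-\eta)\hat\Theta+\eta S$ is plt along $S$, and $-(K_Y+\Sigma)$ is ample over $Z$. Lowering the coefficient of $S$ slightly and using (F3), we see that $Y$ is of Fano type over $Z$. By Lemma \ref{lem:pullback}(1), $(Y/Z,\hat\Theta)$ is $\Rr$-complementary. Since $\hat\Theta\ge(1-\frac1N)\hat D$, Theorem \ref{thm:gap} shows that $(Y/Z\ni z,\hat D)$ is $\Rr$-complementary.

Run an MMP $Y\dashrightarrow Y'$ on $-(K_Y+\hat D)$ over $Z$. Then $(Y',\hat D_{Y'})$ is lc with $-(K_{Y'}+\hat D_{Y'})$ nef over $Z$, and $S$ is not contracted, by \eqref{eq:negative}. By Lemma \ref{lem:pullback}(2) and pushforward to $X$, it suffices to treat $(Y',\hat D_{Y'})$.

It remains to transport $\Sigma$. Take an ample divisor $H\ge0$ on $Y'$ that does not contain the transform of $S$. For small $\eta>0$ and general $0\le J\sim_\Rr-(K_Y+\Sigma+\eta H_Y)$, the pair $(Y,\Sigma+\eta H_Y+J)$ is plt along $S$. Its pushforward to $Y'$ has the same log discrepancies. So $\Sigma'=(\Sigma+J)_{Y'}$ is plt along the transform of $S$, and $-(K_{Y'}+\Sigma')\sim_\Rr\eta H$. This completes the reduction.

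\medskip
\noindent\emph{Step 2. We lift a complement from $S$.}

Take a log resolution $f\colon W\to X$ of $D$ and $\Sigma$. Let $T$ be the strict transform of $S$, and write
\begin{align*}
K_W+T+B+M&=f^*(K_X+D),\\
K_W+T+C+M_\Sigma&=f^*(K_X+\Sigma),
\end{align*}
with nef parts $M$ and $M_\Sigma$. The coefficients of $C$ are less than $1$. Over $Z$, the divisor $L:=-(K_W+T+B+M)$ is nef, and $P:=-(K_W+T+C)$ is nef and big.

The pair $(X,S)$ is plt and $S$ is projective. By adjunction for $\Sigma$ and (F3), $S$ is of Fano type. By \eqref{eq:diff}, Theorem \ref{thm:Birkar} applies to $(S,\Diff(D-S))$. Pulling the resulting complement back to $T$, we get $B_T^+\ge B|_T$ such that $(T,B_T^+)$ has non-negative log discrepancies and
$$n(K_T+B_T^++M|_T)\sim0.$$
In particular $nB_T^+$ is integral. Put
$$\Xi=nB+C,\qquad R=-n(K_W+T+M)-\lf\Xi\rf.$$
Since $C$ has coefficients less than $1$, we have $\lf\Xi\rf\le\lceil nB\rceil$. As the supports have simple normal crossings with $T$, it follows that $\lf\Xi\rf|_T\le nB_T^+$. Hence
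$$R|_T\sim nB_T^+-\lf\Xi\rf|_T\ge0.$$
Now $R-T=K_W+\{\Xi\}+nL+P$, so $H^1(W,R-T)=0$. Thus there is a divisor $G_W\in|R|$, not containing $T$, with $G_W|_T=nB_T^+-\lf\Xi\rf|_T$. Set
$$B^+=\tfrac1n(G_W+\lf\Xi\rf),\qquad G=\tfrac1nf_*G_W\ge0.$$
Then $B^+|_T=B_T^+$ and $n(K_W+T+B^++M)\sim0$. The divisor $nf_*B$ is integral and $f_*C$ has coefficients in $[0,1)$, so $f_*\lf\Xi\rf=nf_*B$. Therefore
$$n(K_X+D+G)\sim0,\qquad K_W+T+B^++M=f^*(K_X+D+G).$$

\medskip
\noindent\emph{Step 3. The pair $(X,D+G)$ is lc over a neighbourhood of $z$.}

This is the connectedness argument of Shokurov and Koll\'ar \cite[Chapter 17]{Kol92}. Replace $W$ by a higher model, and $T+B^+$ and $T+C$ by their crepant pullbacks, so that the union of their supports has simple normal crossings. The pair $(T,B^+|_T)$ still has non-negative log discrepancies. So the components of $B^+$ that meet $T$ have coefficient at most $1$.

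For small $\eta>0$ put $\Omega=(1-\eta)B^++\eta C$. Write $\lf\Omega\rf=F-E$ with $E,F\ge0$ having no common component. Then $F\cap T=\emptyset$, and $F$ contains every component of $B^+$ with coefficient greater than $1$. The divisor $E$ is $f$-exceptional because $f_*\Omega\ge0$. Since
$$E-F-T\sim_\Rr K_W+\{\Omega\}+(1-\eta)M+\eta P,$$
the restriction $H^0(W,E-F)\to H^0(T,E|_T)$ is surjective. Lift the constant function $1$ to a rational function $h$ on $W$. Its poles are $f$-exceptional, so it is regular on $X$ and comes from a regular function on $Z$. This function equals $1$ at $z$, because $T$ maps to $z$, and it vanishes on the image of $F$. Over $\{h\ne0\}$, all coefficients of $T+B^+$ are therefore at most $1$.
\end{proof}

\section{Existence of \texorpdfstring{$n$}{n}-complements}\label{sec:existence}

\subsection{Diophantine approximation}

We use Kronecker's theorem: if $1,r_1,\dots,r_c$ are linearly independent over $\Qq$, then the positive multiples of $(r_1,\dots,r_c)$ are dense in $\Rr^c/\Zz^c$.

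\begin{lem}\label{lem:Kronecker}
Let $\bm y\in\Rr^k$ have rational envelope $\tilde V$, let $L$ be the space of vectors of $\tilde V$, and let $l$ be a positive integer. Then the vectors $n(\bm y-\bm y')$ with $n\in l\Zz_{>0}$, $\bm y'\in\tilde V$ and $n\bm y'\in l\Zz^k$ are dense in $L$.
\end{lem}

\begin{proof}
Write $\bm y=\bm y_0+\sum r_i\bm u_i$, where $\bm y_0\in\tilde V$ is rational and the $\bm u_i\in\Zz^k$ form a basis of $L$. By the minimality of $\tilde V$, the $r_i$ together with $1$ are linearly independent over $\Qq$. Choose $h\in\Zz_{>0}$ with $h\bm y_0$ integral. For integers $n'>0$ and $k_i$, put $n=lhn'$ and $\bm y'=\bm y_0+\frac ln\sum k_i\bm u_i$. Then $n\bm y'\in l\Zz^k$ and
$$n(\bm y-\bm y')=l\sum(n'hr_i-k_i)\bm u_i.$$
These vectors are dense in $L$ by Kronecker's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Replace $\Gamma$ by $\bar\Gamma\cup\{1\}$. This preserves the DCC and does not affect \eqref{eq:span}. Take $\bm\lambda$, $j(\cdot)$ and $U$ from Corollary \ref{cor:polytope}.

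\medskip
\noindent\emph{Step 1. Rational points.}
We choose rational points $\bm w^{0},\dots,\bm w^{c}\in U$ and real numbers $a_0,\dots,a_c>0$ such that
\begin{equation}\label{eq:convex}
\sum a_i=1,\qquad\sum a_i\bm w^{i}\ge\bm\lambda\quad\text{coordinatewise},
\end{equation}
with $c=0$ if \eqref{eq:span} holds. If \eqref{eq:span} fails, take the vertices of a rational simplex in $U$ that has $\bm\lambda$ in its relative interior, and the barycentric coordinates of $\bm\lambda$.

Suppose that \eqref{eq:span} holds, and let $J=\{j\mid\lambda_j\notin\Qq\}$. If $J=\emptyset$, take $\bm w^0=\bm\lambda$. Otherwise the vectors of the rational envelope of $\bm\lambda$ form a rational subspace of $\Rr^J$. By Gordan's theorem of the alternative, this subspace either contains a vector with all entries positive or is orthogonal to some non-zero $\bm u\in\Qq^J_{\ge0}$. In the second case $\sum_{j\in J}u_jw_j$ is constant on the envelope, so $\sum_{j\in J} u_j\lambda_j$ is a positive rational number, against \eqref{eq:span}. Hence the open set $\{\bm w\in U\mid w_j>\lambda_j\text{ for all }j\in J\}$ is non-empty. Let $\bm w^0$ be a rational point of it.

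Choose $r$ such that all $r\bm w^i$ are integral. Let $n_0$ be the multiple of $r$ that Theorem \ref{thm:relative} provides for $d$ and $r$.

\medskip
\noindent\emph{Step 2. The choice of $n$ and $\bm v$.}
Fix $\theta>0$ smaller than every $a_i$ and every non-zero $1-\lambda_j$. Let $\tilde V$ be the rational envelope of $\bm y=(\bm v_0,a_0,\dots,a_c)$. Images and preimages of rational affine subspaces under the projection to $\Rr^s$ are rational, so $\tilde V$ projects onto $V$. Lift $\bm e$ to a vector $\tilde{\bm e}$ of $\tilde V$.

Apply Lemma \ref{lem:Kronecker} with $l=pn_0$ to approximate a small positive multiple of $\tilde{\bm e}$. We obtain a multiple $n$ of $pn_0$ and a point $\bm y'=(\bm v,a_0',\dots,a_c')\in\tilde V$ such that $n\bm y'$ has entries in $n_0\Zz$ and
$$n\|\bm v_0-\bm v\|<\epsilon,\qquad\Bigl\|\frac{\bm v_0-\bm v}{\|\bm v_0-\bm v\|}-\frac{\bm e}{\|\bm e\|}\Bigr\|<\epsilon,\qquad n\sum|a_i-a_i'|<\theta.$$
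Thus $\bm v\in V$ and (2)--(5) hold. These choices depend only on the data fixed in the theorem.

We have $a_i'>0$ by the choice of $\theta$, and $\sum a_i'=1$ because this rational equation holds on $\tilde V$. Put $\bm w=\sum a_i'\bm w^i$. Then $n\bm w$ is integral, and $nw_j>n\lambda_j-\theta$ by \eqref{eq:convex}. We claim that
\begin{equation}\label{eq:round}
nw_j\ge n\lf b\rf+\lf(n+1)\{b\}\rf\quad\text{for all }b\in[0,\lambda_j].
\end{equation}
If $\lambda_j=1$, then $w_j=1$ and the right side is at most $n$. If $\lambda_j<1$, then
$$(n+1)b\le n\lambda_j+\lambda_j<nw_j+\theta+\lambda_j<nw_j+1,$$
and \eqref{eq:round} follows because $nw_j$ is an integer.

\medskip
\noindent\emph{Step 3. The complement.}
Let $D$ be the g-divisor $B+\sum\mu_jM_j'$, with the terms of coefficient $0$ omitted. A neighbourhood of a closed point of $\overline{\{z\}}$ is also a neighbourhood of $z$, so we may assume that $z$ is closed. By Corollary \ref{cor:polytope}, each $(X/Z\ni z,D(\bm w^i))$ is $\Rr$-complementary. By Theorem \ref{thm:relative}, after shrinking $Z$ there are $G_i\ge0$ such that $(X,D(\bm w^i)+G_i)$ is lc and $n_0(K_X+D(\bm w^i)+G_i)\sim0$. Put
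$$D^+=\sum a_i'\bigl(D(\bm w^i)+G_i\bigr)=D(\bm w)+\sum a_i'G_i.$$
By convexity $(X,D^+)$ is lc. Since $na_i'\in n_0\Zz$, we have $n(K_X+D^+)\sim0$. Since $n\bm w$ is integral, the nef part of $nD^+$ is b-Cartier. A term with coefficient $b>0$ in $D$ has coefficient at least $w_{j(b)}$ in $D^+$, so \eqref{eq:round} gives the inequalities of Definition \ref{defn:compl}(2). Hence $D^+$ is an $n$-complement of $(X/Z\ni z,B+M)$.

Finally, if \eqref{eq:span} holds, then $\bm w=\bm w^0\ge\bm\lambda$. So $D^+\ge D$, that is, $B^+\ge B$ and $\mu_j^+\ge\mu_j$ for all $j$.
\end{proof}

\end{document}
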